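\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\distr}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\dot\gamma}

\title[A short proof of the qc Bonnet-Myers theorem]{A short proof of the Bonnet-Myers theorem for quaternionic contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Bonnet-Myers theorem of Barilari and Ivanov for quaternionic contact manifolds. We show that the variations used in Myers' Riemannian argument, taken orthogonally to the quaternionic line of the velocity, are horizontal up to an error of third order, and that such an error can be ignored. No Jacobi equation, Riemannian approximation or information on the cut locus is needed.
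\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

A complete Riemannian manifold of dimension $m\ge2$ with $\Ric\ge(m-1)\kappa>0$ has diameter at most $\pi/\sqrt\kappa$. The classical proof of this theorem \cite{myers} takes a few lines: along a minimizing geodesic of length $\ell$, one tests the second variation of the energy on the fields $\sin(\pi t/\ell)E(t)$, with $E$ parallel.

Barilari and Ivanov \cite{BI} proved an analogue for the sub-Riemannian distance of a quaternionic contact manifold. In that setting a geodesic minimizes only among curves tangent to a distribution, and the classical variations violate this constraint. The proofs in the literature take longer routes (cf.\ Section \ref{s:discuss}). The purpose of this note is to show that the classical argument works after all.

\subsection{Quaternionic contact structures}
Let $M$ be a smooth connected manifold of dimension $4n+3$, with $n>1$. A \emph{quaternionic contact} (qc) structure on $M$ consists of a distribution $\distr$ of rank $4n$, a metric $g$ on $\distr$ and a rank-three bundle $\Q\subset\mathrm{End}(\distr)$ with the following local description. There are $1$-forms $\eta_1,\eta_2,\eta_3$ with common kernel $\distr$, and a frame $I_1,I_2,I_3$ of $\Q$ made of $g$-orthogonal complex structures, such that
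\[
I_\alpha I_\beta=-I_\beta I_\alpha=I_\tau,\qquad d\eta_\alpha(X,Y)=2g(I_\alpha X,Y),\qquad X,Y\in\distr.
\]
Here and below $(\alpha,\beta,\tau)$ is a cyclic permutation of $(1,2,3)$. For a unit vector $X\in\distr$, the vectors $X,I_1X,I_2X,I_3X$ are orthonormal. They span the \emph{quaternionic line} $\HH X$, which is invariant under $\Q$. Its orthogonal complement in $\distr$ is denoted by $(\HH X)^\perp$ and has dimension $4(n-1)$.

Vectors in $\distr$, and Lipschitz curves almost everywhere tangent to $\distr$, are called \emph{horizontal}. The \emph{sub-Riemannian distance} $d(x,y)$ is the infimum of the $g$-lengths of horizontal curves from $x$ to $y$. Completeness and diameter always refer to $d$.

\subsection{Biquard connection and curvature}
Biquard \cite{Biq} associates with these data a complement $V$ of $\distr$ in $TM$ and a linear connection $\nabla$, with torsion $T$. Let $\xi_1,\xi_2,\xi_3$ be the local frame of $V$ dual to $\eta_1,\eta_2,\eta_3$. Only two properties of $\nabla$ enter the proof of the main theorem:
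\begin{itemize}
\item[(B1)] $\nabla$ preserves $\distr$, $V$, $g$ and $\Q$;
\item[(B2)] $T(X,Y)=-[X,Y]_V=2\sum_{\alpha=1}^3 g(I_\alpha X,Y)\xi_\alpha$ for horizontal $X,Y$.
\end{itemize}
The subscripts $\distr$ and $V$ denote components in the splitting $TM=\distr\oplus V$.

We set $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ and $R(A,B,X,Y)=g(R(A,B)X,Y)$ for horizontal $X,Y$. This expression is skew-symmetric in $A,B$ and in $X,Y$. The qc-Ricci tensor is $\Ric(X,Y)=\sum_i R(X_i,X,Y,X_i)$, where $X_1,\dots,X_{4n}$ is an orthonormal basis of $\distr$. Hence, if $X$ is a unit horizontal vector and $\{E_i\}$ is an orthonormal basis of $(\HH X)^\perp$,
\begin{equation}\label{eq:ricperp}
\Ric^\perp(X):=\Ric(X,X)-\sum_{\alpha=1}^3R(X,I_\alpha X,I_\alpha X,X)=\sum_{i=1}^{4(n-1)}R(E_i,X,X,E_i).
\end{equation}

\subsection{Main results}
The statement to be proved is \cite[Theorem 1]{BI}.

\begin{theorem}[Barilari--Ivanov]\label{t:main1}
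Let $(M,g,\Q)$ be a complete qc manifold of dimension $4n+3$, where $n>1$, and let $\kappa>0$. Suppose that every unit vector $X\in\distr$ satisfies
\begin{equation}\label{eq:hyp}
\Ric(X,X)-\sum_{\alpha=1}^3R(X,I_\alpha X,I_\alpha X,X)\ge4(n-1)\kappa .
\end{equation}
Then $\mathrm{diam}(M,d)\le\pi/\sqrt\kappa$, the manifold $M$ is compact, and $\pi_1(M)$ is finite.
\end{theorem}

A second version involves the components $T^0$ and $U$ of the torsion and the normalized qc-scalar curvature $S$, which are recalled in Appendix \ref{s:app}.

\begin{theorem}\label{t:main2}
The conclusions of Theorem \ref{t:main1} also hold if \eqref{eq:hyp} is replaced by
\begin{equation}\label{eq:hyp2}
c\,T^0(X,X)+(4n-8)U(X,X)+2(n-1)S\ge4(n-1)\kappa,
\end{equation}
for some constant $c\ge2(n-1)$.
\end{theorem}

The case $c=2n$ is \cite[Theorem 2]{BI}. The condition equivalent to \eqref{eq:hyp} is the one with $c=2(n-1)$ (cf.\ Remark \ref{r:coeff}).

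\begin{remark}
As observed in \cite{BI}, the diameter bound is sharp. The sphere $\mathbb S^{4n+3}$, with the structure given by the quaternionic Hopf fibration, has $T^0=U=0$ and $S=2$, so that one can take $\kappa=1$. Its diameter is $\pi$ by \cite{BW}.
\end{remark}

\subsection{Relation with previous literature}\label{s:discuss}
The proof in \cite{BI} computes part of the Zelenko--Li canonical frame \cite{ZL} along an extremal in $T^*M$, extracts one block of the corresponding curvature, and applies the comparison theorem of \cite{BR}. This method had been used for contact structures in \cite{ABR} and for $3$-Sasakian ones in \cite{RS}. Grong \cite{Grong} later expressed the canonical curvature through an affine connection and obtained a general Bonnet-Myers theorem.

A simpler proof of Theorem \ref{t:main1} was given by Baudoin, Grong, Rizzi and Vega-Molino \cite[Theorem 4.1]{BGRV}, for a wider class of H-type structures. Their paper works with the Riemannian metrics $g\oplus\eps^{-1}g_V$ and a Hessian comparison principle for an $\eps$-dependent pair of connections. To pass to the limit $\eps\to0$, it establishes smooth convergence of the distances outside the sub-Riemannian cut locus, whose complement is open and dense by \cite{Agr,RT}.

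The proof below works with one minimizing curve and one connection. Its only input from sub-Riemannian geometry is the pair of textbook facts in Section \ref{s:facts}. The comparison theory and the limiting procedure are replaced by a Taylor expansion and Gronwall's inequality. On the other hand, it does not compute the canonical curvature, nor does it give the uniform comparison theorems of \cite{BGRV}.

Several ingredients come from earlier work. The test fields are those of \cite{myers}. Restricting them to the complement of a complex or quaternionic line is familiar from diameter estimates for the orthogonal Ricci curvature of K\"ahler and quaternionic K\"ahler manifolds, see \cite{NZ,CG}. Second variation arguments give sub-Riemannian diameter bounds in dimension three \cite{Rumin,Hughen} and on Sasakian manifolds \cite{NS}. The last of these is closest in spirit to ours; it uses exactly horizontal variations and the Hamiltonian geodesic equation. The idea of working at points where the distance is supported from below by a smooth function is taken from Rifford and Tr\'elat \cite{RT}, see also \cite{Agr}. What we add is that Myers' variations are horizontal up to $O(s^3)$, and that at such points this is enough.

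\subsection{Structure of the paper}
In Section \ref{s:almost} we compare a minimizer with curves that are almost horizontal. Section \ref{s:var} contains the variation formulas, and Section \ref{s:proof} the proofs of the two theorems. Appendix \ref{s:app} proves an algebraic identity, needed only for Theorem \ref{t:main2}.

\section{Minimizers and almost horizontal curves}\label{s:almost}

\subsection{Two classical facts}\label{s:facts}
By (B2), we have $[X,I_\alpha X]_V=-2|X|^2\xi_\alpha$ for every horizontal field $X$. Thus $\distr+[X,\distr]=TM$ wherever $X\ne0$, that is, $\distr$ is \emph{fat}. We use the following standard results, see \cite{Str,Mont,ABB}.
\begin{itemize}
\item[(F1)] For a bracket-generating distribution, $d$ is finite and induces the manifold topology. If $d$ is complete, then closed balls are compact and any two points are joined by a length minimizer.
\item[(F2)] For a fat distribution, length minimizers parametrized by arc length are smooth.
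\end{itemize}

\subsection{Choice of the endpoint}
From now on $M$ is complete. Fix $x\in M$ and set $r=d(x,\cdot)$. We call a point $y$ \emph{supported} if there is $\varphi\in C^\infty(M)$ with $\varphi\le r^2$ on $M$ and $\varphi(y)=r(y)^2$.

\begin{lemma}\label{l:dense}
Supported points are dense in $M$.
\end{lemma}
\begin{proof}
Given a nonempty open set $\Omega$, choose a smooth function $\chi$ with compact support in $\Omega$ which exceeds $r^2$ at some point. The continuous function $r^2-\chi$ is negative somewhere, and nonnegative outside the support of $\chi$. So it attains its global minimum $\mu$ at a point $y\in\Omega$. Take $\varphi=\chi+\mu$.
\end{proof}

\subsection{The energy of almost horizontal curves}
Fix a supported point $y\ne x$, with its function $\varphi$. Let $\ell=r(y)$ and let $\gamma:[0,\ell]\to M$ be a unit-speed minimizer from $x$ to $y$. A \emph{variation} of $\gamma$ is a smooth map $\Gamma(s,t)$, defined for small $|s|$ and $t\in[0,\ell]$, such that
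\[
\Gamma(0,t)=\gamma(t),\qquad\Gamma(s,0)=x,\qquad\Gamma(s,\ell)=y.
\]
We write $Y=\partial_t\Gamma$, and we do not require $Y$ to be horizontal. All error terms $O(s^k)$ are uniform in $t$, and $C$ denotes constants independent of $s$ and $t$.

\begin{lemma}\label{l:almost}
If a variation of $\gamma$ satisfies $Y_V=O(s^k)$ for some $k\ge1$, then for small $|s|$
\[
\int_0^\ell|Y_\distr|^2\,dt\ \ge\ \ell-C|s|^k .
\]
\end{lemma}
\begin{proof}
Being a smooth unit-speed minimizer, $\gamma$ is an embedded arc. It therefore has a neighborhood diffeomorphic to $\R^{4n+3}$, which we use as a chart, and on which $\distr$ has an orthonormal frame $X_1,\dots,X_{4n}$. Write
\[
\partial_t\Gamma=\sum_iu_i(s,t)X_i(\Gamma)+Y_V .
\]
We drop the last term and define a horizontal curve $\gamma_s$ by
\[
\dg_s=\sum_iu_i(s,t)X_i(\gamma_s),\qquad\gamma_s(0)=x .
\]
For $s=0$ the solution is $\gamma$. Hence, for small $|s|$, the curve $\gamma_s$ is defined on $[0,\ell]$, and both $\gamma_s$ and $\Gamma(s,\cdot)$ stay in a fixed ball of the chart. In the Euclidean norm of the chart, the difference $\delta=\gamma_s-\Gamma(s,\cdot)$ satisfies
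\[
\delta(0)=0,\qquad\|\dot\delta\|\le C\|\delta\|+C|s|^k .
\]
Gronwall's inequality gives $\gamma_s(\ell)=y+O(s^k)$. Since $|\dg_s|^2=\sum_iu_i^2=|Y_\distr|^2$, the Cauchy--Schwarz inequality yields
\[
\ell\int_0^\ell|Y_\distr|^2\,dt\ \ge\ \mathrm{length}(\gamma_s)^2\ \ge\ r(\gamma_s(\ell))^2\ \ge\ \varphi(\gamma_s(\ell))=\ell^2+O(s^k).\qedhere
\]
\end{proof}

\section{Variations orthogonal to the quaternionic line}\label{s:var}

\subsection{The basic expansion}
Let $X\in\distr$ be a unit vector and let $W\in(\HH X)^\perp$. Then
\begin{equation}\label{eq:tors}
T(W,X)=0,\qquad(\nabla_AT)(W,X)=0\quad\text{for every tangent vector }A.
\end{equation}
The first identity is immediate from (B2). For the second, extend $X$ and $W$ by parallel transport along a curve tangent to $A$. By (B1) the relation $W\in(\HH X)^\perp$ persists, so $T(W,X)$ vanishes along the whole curve, and so does its covariant derivative.

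Now let $W(t)\in(\HH\dg(t))^\perp$ be a smooth field along $\gamma$ with $W(0)=W(\ell)=0$, and write $\dot W=\nabla_tW$. Using the exponential map of the connection $\nabla$, define the variation
\begin{equation}\label{eq:var}
\Gamma(s,t)=\exp^\nabla_{\gamma(t)}\big(sW(t)\big).
\end{equation}
We identify $T_{\Gamma(s,t)}M$ with $T_{\gamma(t)}M$ by parallel transport along $s\mapsto\Gamma(s,t)$. This respects $\distr$, $V$ and $g$, and turns $\nabla_s$ into the ordinary derivative.

\begin{lemma}\label{l:expansion}
For the variation \eqref{eq:var} we have
\begin{align}
Y_V&=\tfrac12s^2\,T(W,\dot W)+O(s^3),\label{eq:vert}\\
|Y_\distr|^2&=1+2s\,g(\dot W,\dg)+s^2\big(|\dot W|^2-R(W,\dg,\dg,W)\big)+O(s^3).\label{eq:hor}
\end{align}
\end{lemma}
\begin{proof}
Let $Z=\partial_s\Gamma$, so that $\nabla_sZ=0$. By the definitions of torsion and curvature,
\begin{align*}
\nabla_sY&=\nabla_tZ+T(Z,Y),\\
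\nabla_s\nabla_sY&=R(Z,Y)Z+(\nabla_ZT)(Z,Y)+T(Z,\nabla_sY).
\end{align*}
At $s=0$ we have $Z=W$ and $Y=\dg$, so $T(Z,Y)$ and $(\nabla_ZT)(Z,Y)$ vanish there by \eqref{eq:tors}. Taylor's formula gives
\[
Y=\dg+s\dot W+\tfrac12s^2\big(R(W,\dg)W+T(W,\dot W)\big)+O(s^3).
\]
The vectors $\dg$, $\dot W$ and $R(W,\dg)W$ are horizontal by (B1), while $T(W,\dot W)\in V$ by (B2). Both formulas follow.
\end{proof}

\subsection{First variation}
The terms of first order provide the parallel fields needed in Myers' argument.

\begin{lemma}\label{l:parallel}
The bundle $(\HH\dg)^\perp$ is parallel along $\gamma$.
\end{lemma}
\begin{proof}
For any $W$ as above, $Y_V=O(s^2)$ by \eqref{eq:vert}. Lemma \ref{l:almost} with $k=2$ and \eqref{eq:hor} give $s\int_0^\ell g(\dot W,\dg)\,dt\ge-Cs^2$ for small $s$ of either sign. Therefore
\[
0=\int_0^\ell g(\dot W,\dg)\,dt=-\int_0^\ell g(W,\nabla_t\dg)\,dt .
\]
Since $W$ is arbitrary, the horizontal vector $\nabla_t\dg$ lies in $\HH\dg$. As $\nabla$ preserves $\Q$, we also get
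\[
\nabla_t(I_\alpha\dg)=(\nabla_tI_\alpha)\dg+I_\alpha\nabla_t\dg\in\HH\dg .
\]
So $\HH\dg$ is parallel, and the same holds for its orthogonal complement in $\distr$.
\end{proof}

\section{Proof of Theorems \ref{t:main1} and \ref{t:main2}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
Let $x$, $y$, $\ell$ and $\gamma$ be as in Section \ref{s:almost}. By Lemma \ref{l:parallel}, the bundle $(\HH\dg)^\perp$ has a parallel orthonormal frame $E_1,\dots,E_{4(n-1)}$. Take $W=fE_i$ in \eqref{eq:var}, with $f(t)=\sin(\pi t/\ell)$. Then
\[
g(\dot W,\dg)=0,\qquad T(W,\dot W)=f\dot f\,T(E_i,E_i)=0 .
\]
Thus $Y_V=O(s^3)$ by \eqref{eq:vert}. We apply Lemma \ref{l:almost} with $k=3$, insert \eqref{eq:hor}, divide by $s^2$ and let $s\to0$. This gives
\[
\int_0^\ell\big(\dot f^2-f^2R(E_i,\dg,\dg,E_i)\big)\,dt\ge0 .
\]
Summing over $i$ and using \eqref{eq:ricperp} and \eqref{eq:hyp}, we obtain
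\[
0\le4(n-1)\int_0^\ell(\dot f^2-\kappa f^2)\,dt=2(n-1)\,\ell\Big(\frac{\pi^2}{\ell^2}-\kappa\Big).
\]
Hence $d(x,y)\le\pi/\sqrt\kappa$ for every supported $y$, and then for every $y$ by Lemma \ref{l:dense}. Since $x$ is arbitrary, the diameter bound follows, and $M$ is compact by (F1).

The qc structure and the bound \eqref{eq:hyp} lift to the universal cover $\widetilde M$, which is again complete. Indeed, the projection preserves lengths of horizontal curves, so a Cauchy sequence in $\widetilde M$ projects to a sequence converging to some $q\in M$. Choose an evenly covered ball $B(q,2\eps)$. Far enough in the sequence, all terms project into $B(q,\eps)$ and any two are joined by a horizontal curve shorter than $\eps$. These terms lie in a single sheet over $B(q,2\eps)$, so the sequence converges. By the first part of the proof $\widetilde M$ is compact, and thus $\pi_1(M)$ is finite.
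\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Fix a unit vector $X\in\distr$ and consider the affine function
\[
h(\lambda)=\lambda\,T^0(X,X)+(4n-8)U(X,X)+2(n-1)S .
\]
By assumption $h(c)\ge4(n-1)\kappa$. Averaging \eqref{eq:hyp2} over $X,I_1X,I_2X,I_3X$ and using \eqref{eq:sym} below, we also get $h(0)\ge4(n-1)\kappa$. The same bound then holds at $\lambda=2(n-1)\in[0,c]$, where $h$ equals $\Ric^\perp(X)$ by Lemma \ref{l:identity}. So Theorem \ref{t:main1} applies.
\end{proof}

\appendix

\section{The curvature condition in terms of torsion}\label{s:app}

\subsection{Torsion and Ricci tensors}
The normalized qc-scalar curvature and the qc-Ricci forms are defined by
\[
8n(n+2)S=\sum_{i=1}^{4n}\Ric(X_i,X_i),\qquad 4n\rho_\alpha(A,B)=\sum_{i=1}^{4n}R(A,B,X_i,I_\alpha X_i).
\]
We quote the following formulas from \cite{Biq,IMV}, in the form given in \cite[Section 2]{IV}. The symmetric $2$-tensors $T^0$ and $U$ on $\distr$ satisfy
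\begin{equation}\label{eq:sym}
T^0(X,Y)+\sum_{\alpha=1}^3T^0(I_\alpha X,I_\alpha Y)=0,\qquad U(I_\alpha X,I_\alpha Y)=U(X,Y),
\end{equation}
and they are related to torsion and curvature by
\begin{align}
g(T(\xi_\alpha,X),Y)&=-\tfrac14\big[T^0(I_\alpha X,Y)+T^0(X,I_\alpha Y)\big]+U(I_\alpha X,Y),\label{eq:Txi}\\
\rho_\alpha(X,I_\alpha Y)&=-\tfrac12\big[T^0(X,Y)+T^0(I_\alpha X,I_\alpha Y)\big]-2U(X,Y)-Sg(X,Y),\label{eq:rho}\\
\Ric(X,Y)&=(2n+2)T^0(X,Y)+(4n+10)U(X,Y)+2(n+2)Sg(X,Y).\label{eq:ric}
\end{align}

\subsection{Curvature of a quaternionic line}

\begin{lemma}\label{l:identity}
For every unit vector $X\in\distr$,
\[
\Ric^\perp(X)=2(n-1)T^0(X,X)+(4n-8)U(X,X)+2(n-1)S .
\]
\end{lemma}
\begin{proof}
Put $e_0=X$ and $e_\alpha=I_\alpha X$. For $a,b\in\{0,1,2,3\}$ let
\[
k_{ab}=k_{ba}=R(e_a,e_b,e_b,e_a),\qquad t_a=T^0(e_a,e_a),\qquad u=U(e_a,e_a).
\]
By \eqref{eq:sym}, $u$ does not depend on $a$ and $t_0+t_1+t_2+t_3=0$. Let $\sigma_a$ be the sum of the three numbers $k_{ij}$ with $i<j$ and $i,j\ne a$. We first compute $\sigma_0$.

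By (B1), the restriction of $R(A,B)$ to $\distr$ lies in $\mathrm{sp}(n)\oplus\mathrm{sp}(1)$. So it equals $R_0+\sum_\alpha\rho_\alpha(A,B)I_\alpha$, where $R_0$ commutes with $\Q$. Since $g(R_0e_\beta,e_\tau)=-g(R_0e_0,e_\alpha)$, we get
\[
R(A,B,e_0,e_\alpha)+R(A,B,e_\beta,e_\tau)=2\rho_\alpha(A,B).
\]
Take $A=e_\beta$ and $B=e_\tau=I_\alpha e_\beta$. By \eqref{eq:rho},
\begin{equation}\label{eq:k}
k_{\beta\tau}=-R(e_\beta,e_\tau,e_\alpha,e_0)+t_\beta+t_\tau+4u+2S .
\end{equation}
The first Bianchi identity for a connection with torsion reads
\[
\sum_{\mathrm{cyc}}R(e_\beta,e_\tau)e_\alpha=\sum_{\mathrm{cyc}}\Big(T\big(T(e_\beta,e_\tau),e_\alpha\big)+(\nabla_{e_\alpha}T)(e_\beta,e_\tau)\Big).
\]
By (B1) and (B2), the terms containing $\nabla T$ lie in $V$, and $T(e_\beta,e_\tau)=2\xi_\alpha$. Thus \eqref{eq:Txi} gives
\[
\sum_{\mathrm{cyc}}R(e_\beta,e_\tau,e_\alpha,e_0)=2\sum_{\alpha=1}^3\Big(\frac{t_0-t_\alpha}4-u\Big)=2t_0-6u .
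\]
Summing \eqref{eq:k} cyclically, we find $\sigma_0=-4t_0+18u+6S$.

Replacing $X$ by $e_a$ permutes $e_0,\dots,e_3$ up to sign, so $\sigma_a=-4t_a+18u+6S$ for every $a$. Therefore
\[
k_{01}+k_{02}+k_{03}=\tfrac12(\sigma_1+\sigma_2+\sigma_3-\sigma_0)=4t_0+18u+6S .
\]
Subtracting this from \eqref{eq:ric} with $Y=X$ proves the lemma.
\end{proof}

\begin{remark}\label{r:coeff}
In Section 5 of the arXiv version of \cite{BI}, this identity appears with $2n$ as the coefficient of $T^0$. The value $2(n-1)$ can be checked in dimension seven. There the formulas above hold with $n=1$ and $U=0$ whenever the Biquard connection exists, and $T^0$ need not vanish (see \cite[Sections 1 and 2]{IV}), while $\Ric^\perp$ is an empty sum. The difference does not affect the validity of \cite[Theorem 2]{BI}, as Theorem \ref{t:main2} shows.
\end{remark}

\end{document}
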